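\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Capillary graphs and intrinsic width]{Capillary Graphs and the Intrinsic Width\\ of Mean Convex Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a compact $(n+1)$-manifold has nonnegative scalar curvature and boundary mean curvature at least $1$, then the boundary, with its own induced metric, has Urysohn $(n-1)$-width bounded in terms of $n$ alone. This holds in every dimension, with no spin or topological assumption. We also treat negative scalar curvature bounds, with the optimal mean curvature threshold, and deduce a systolic inequality for the boundary and a bandwidth estimate.
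\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gro18} asked which closed Riemannian manifolds $Y^n$ can bound a manifold $X^{n+1}$ with nonnegative scalar curvature and large mean curvature. One expects such a $Y$ to be small, in a sense that refers only to its intrinsic metric.

Shi and Tam \cite{ST} bounded the total mean curvature when $Y$ is isometric to a strictly convex Euclidean hypersurface. For general $Y$, the quantities $\min H$ and $\int H$ have been estimated by constants depending on the metric of $Y$ in \cite{SWW,Mia,Bar,FHH}. For spin fill-ins, $\min H$ is at most $n$ divided by the hyperspherical radius of $Y$ \cite{Gro19,CHZ}.

A stronger notion of smallness is the Urysohn width $U_k$. For a compact metric space, this is the infimum of the numbers $w$ for which there is a continuous map to a simplicial complex of dimension at most $k$ whose fibers have diameter at most $w$. Using stable capillary surfaces, Wu \cite{Wu} proved that $U_1(Y)\leq 9\pi/\min H$ when $n=2$ and $Y$ is simply connected. Our main result removes both restrictions.

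\begin{theorem}\label{fillin}
For each $n\geq 2$ there is a constant $C_n$ with the following property. Let $\kappa\geq 0$ and $a>0$, and let $(X^{n+1},g)$ be a compact Riemannian manifold with boundary $Y$ such that
\begin{equation}\label{hyp}
R_g\geq -n(n+1)\kappa^2,\qquad H_Y\geq \sqrt{n^2\kappa^2+a^2}.
\end{equation}
Then $U_{n-1}(Y)\leq C_n/a$, where distances are measured inside $Y$. In particular, $R_g\geq 0$ and $H_Y\geq 1$ imply $U_{n-1}(Y)\leq C_n$.
\end{theorem}

The index $n-1$, the threshold $n\kappa$ and the dependence on $a$ are optimal (Remark \ref{sharp}). We in fact prove a local statement.

\begin{theorem}\label{local}
Let $(X^{n+1},g)$, $n\geq 2$, be any Riemannian manifold with boundary $Y$, and let $Q\subset Y$ be compact. Suppose that the closed $C_n/a$-neighborhood of $Q$ in $X$ is compact and that \eqref{hyp} holds on it. Then $U_{n-1}(Q,d_Y)\leq C_n/a$.
\end{theorem}

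By \cite{Gro83}, the filling radius of a closed $n$-manifold is at most $\frac12U_{n-1}$, and the systole of an essential manifold is at most six times its filling radius. This gives the following.

\begin{corollary}\label{systole}
In Theorem \ref{fillin}, each component of $Y$ has filling radius at most $C_n/(2a)$. If the component is essential, for instance aspherical, it contains a loop of length at most $3C_n/a$ that is not contractible in $Y$.
\end{corollary}

Wu \cite{Wu} also bounded the width of a $3$-dimensional band with $R\geq 0$ and uniformly mean convex sides, provided its cross-section has $\chi\leq 0$. Up to the constant, this is a special case of the next theorem.

\begin{theorem}[Bandwidth estimate]\label{band}
Let $\Sigma^n$, $n\geq 2$, be a compact connected manifold with an aspherical boundary component $\p_0\Sigma$ such that $\pi_1(\p_0\Sigma)\to\pi_1(\Sigma)$ is injective. If a metric on $\Sigma\times[-1,1]$ has $R\geq 0$, and $H\geq 1$ along $\p\Sigma\times[-1,1]$, then
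$\dist(\Sigma\times\{-1\},\Sigma\times\{1\})\leq 4C_n$.
\end{theorem}

For manifolds without boundary, Gromov's width conjecture was recently proved by OpenAI \cite{OA1}. We use its spectral version, from the preprints \cite{OA2} (for $n\geq3$) and \cite{OA3} (for $n=2$). Apart from standard elliptic theory, it is the only result that the proof of Theorem \ref{local} takes as given.

\begin{theorem}[\cite{OA2,OA3}]\label{closed}
Let $(M^{n+1},g)$, $n\geq2$, be complete and connected, without boundary. Suppose that $\int 4|\nabla\varphi|^2+R\varphi^2\geq\lambda\int\varphi^2$ for some $\lambda>0$ and all $\varphi\in C_c^\infty(M)$. Then $M$ has a continuous map to a simplicial complex of dimension at most $n-1$ whose fibers have diameter at most $C(n)/\sqrt\lambda$.
\end{theorem}

Applied to a double of $X$, Theorem \ref{closed} can only control distances measured through $X$, and these may be far shorter than distances in $Y$. For example, the product of a hyperbolic ball of radius $r$ with a small $2$-sphere has $R\geq0$, $H\geq1$ and diameter about $2r$, while its boundary has diameter of order $e^r$. Our task is to remove such shortcuts by enlarging the metric, with a loss of curvature that does not depend on the geometry.

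We record the large-scale geometry of $Y$ by a partition of unity, whose Lipschitz constant $L$ is at first uncontrolled. In Section \ref{sec:graphs}, capillary graphs extend it to $X$ with Lipschitz constant $L^4$. In Section \ref{sec:average}, which is the main step, we average the extension at unit scale. At each point, either the average has only polynomial spread in $L$, or the scalar curvature becomes very large. In the first case we rebuild the partition on $Y$ with Lipschitz constant $L/2$. In the second case Theorem \ref{closed} applies at a scale so small that no shortcut is visible. The losses are summable over dyadic $L$, and Section \ref{sec:width} iterates down to $L=L(n)$.

Several tools are borrowed. The graph identities go back to work of Schoen and Yau on the Jang equation \cite{SY,Yau}. From \cite{OA1,OA2} we take the stretching with a slope threshold, the telescoping of inverse metrics, and the idea of a prescribed mean curvature that depends on the density. Lemma \ref{reserve} is an exponential version of the quadratic reserve in \cite{OA2}. The new ingredients are Lemma \ref{extend}, Proposition \ref{average}, and the iteration between them.

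\section{Capillary graphs}\label{sec:graphs}

In this section and the next, $X^{n+1}$ is compact with boundary $Y$ and outward unit normal $\nu$. The unit ball has $H=n$. Differentials of vector-valued maps carry the Hilbert--Schmidt norm. We equip $X$ with a smooth positive measure $\mu$. Given a metric $g$, define $t$ by $d\mu=e^{-t}d\mathrm{vol}_g$ and set
\[
S=R+2\Delta t-|\nabla t|^2,\qquad \cH=H-\p_\nu t,\qquad \dive_\mu V=\dive_g V-V(t).
\]
The operator $\dive_\mu$ does not depend on $g$. Unless we say otherwise, $\mu$ stays fixed when the metric changes.

We use two functions $b(s)$ of $s\geq0$, and write $c=\sqrt{1-b^2}$. The \emph{graph profile} is $b^2=s^2/(1+s^2)$. The \emph{threshold profile} with parameter $\eta\in(0,\frac12)$ is $b^2=\zeta(s)s^2/(16+s^2)$, where $\zeta$ is smooth, $\zeta=\eta^2$ on $[0,1]$, $\zeta=1$ on $[2,\infty)$, and $0\leq\zeta'\leq2$. Both satisfy
\begin{equation}\label{profile}
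\frac{db}{ds}>0,\qquad 0\leq \frac{d\log(sc)}{d\log s}\leq 1.
\end{equation}
For $v\in C^\infty(X)$ put $s=|\nabla v|$. The \emph{stretch of $g$ along $v$} is the smooth metric $\hat g\geq g$ given by
\[
\hat g^{-1}=g^{-1}-V\otimes V,\qquad V=b(s)\nabla v/s .
\]
Hats refer to $\hat g$. We have $\hat t-t=-\log c\geq b^2/2$ and $|dv|_{\hat g}=sc$. For the graph profile, $\hat g=g+dv^2$ and $sc\leq1$. For the threshold profile, $sc\leq4$ and
\begin{equation}\label{threshold}
b\geq\eta\quad\Longrightarrow\quad s\geq1\ \text{ and }\ \hat t-t\leq b^2s .
\end{equation}
If $V_1,\dots,V_N$ come from successive stretches starting at $g$, then $\sum V_j\otimes V_j\leq g^{-1}$, so
\begin{equation}\label{budget}
\textstyle\sum_j|V_j|_g^2\leq n+1 .
\end{equation}

The interior part of the next lemma is also in \cite{OA1,OA2}.

\begin{lemma}\label{identity}
Let $h=\dive_\mu V$. At each point of $X$ there are numbers $\beta,\gamma$ such that
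\begin{gather}
\hat S\geq S+h^2+2V(h)+\beta^2/c^2+\gamma^2/n,\label{scal}\\
\dive_gV=h+V(t)=\beta+\gamma,\qquad V(b^2)=2b^2\beta.\label{trace}
\end{gather}
Along $Y$ write $V=V^T+\nu\sin\alpha$, with $V^T$ tangent to $Y$ and $|\alpha|<\pi/2$. Then
\begin{equation}\label{mean}
\hat\cH\cos\alpha=\cH-h\sin\alpha-V^T(\alpha)/\cos\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Where $s>0$, let $e=\nabla v/s$ and $\theta=\dive_\mu e$, and let a prime denote the derivative along $e$. Let $J$ be the second fundamental form of the level sets of $v$, and $\nabla^T$ their gradient. Write $d\mu=dv\,d\mu_v$, and let $S_v$ be the quantity $S$ of a level set with its induced metric and the measure $\mu_v$. The Gauss equation and the variation of mean curvature give
\begin{equation}\label{foliation}
S=S_v-|\nabla^T\log s|^2-|J|^2-2\theta'-\theta^2 .
\end{equation}
For a function $f$ put
\[
I(f)=2f(\dive_\mu fe)'+(\dive_\mu fe)^2=2ff''+f'^2+4ff'\theta+f^2(2\theta'+\theta^2).
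\]
The stretch preserves $S_v$ and replaces $s,e,J$ by $cs,ce,cJ$. Hence it replaces $I(1)$ by $I(c)$ in \eqref{foliation}. Since $b^2+c^2=1$, we have $I(1)-I(c)=I(b)+b'^2/c^2$. Therefore
\[
\hat S-S=I(b)+b'^2/c^2+b^2|J|^2+|\nabla^T\log s|^2-|\nabla^T\log(sc)|^2 .
\]
By \eqref{profile}, this gives \eqref{scal} and \eqref{trace} with $\beta=b'$ and $\gamma=b\tr J$. These numbers are bounded because of \eqref{scal}, so subsequential limits cover the closure of $\{s>0\}$. Elsewhere $V$ vanishes locally and we take $\beta=\gamma=0$.

For \eqref{mean}, extend $\nu$ as $-\nabla\dist(\cdot,Y)$ and put $q=\langle V,\nu\rangle$. Then $\hat\nu=(\nu-qV)/\sqrt{1-q^2}$ and $\hat\cH=\dive_\mu\hat\nu$. The normal derivatives of $q$ cancel, leaving $\sqrt{1-q^2}\,\hat\cH=\cH-qh-V^T(q)/(1-q^2)$.
\end{proof}

\begin{lemma}\label{exist}
Let $h(x,z,b)$ be a smooth function of $(x,z,b^2)\in X\times\R\times[0,1]$ with $h_z>0$. Let $q$ be smooth on $Y\times\R$, with $q_z\leq0$ and $|q|<1$. Suppose that $\pm h(x,z_\pm,0)>0$ and $\pm q(x,z_\pm)\leq0$ for some constants $z_-<0<z_+$. Then, for either profile, there is a smooth $v$ with $z_-\leq v\leq z_+$ and
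\[
\dive_\mu V=h(x,v,b)\ \text{ in }X,\qquad \langle V,\nu\rangle=q(x,v)\ \text{ on }Y .
\]
\end{lemma}

\begin{proof}
We use the continuity method for the data $(\theta h+(1-\theta)z,\ \theta q)$, $0\leq\theta\leq1$, which we again call $(h,q)$. The signs of $h_z$ and $q_z$ make the linearized oblique problem invertible. At a maximum with $v\geq z_+$ we would have $\nabla v=0$, also on $Y$ by the boundary condition. Then $\nabla^2v\leq0$ there, contradicting $h>0$. So $v\leq z_+$, and likewise $v\geq z_-$. Once $|\nabla v|$ is bounded, the problem is a uniformly elliptic conormal problem. The $C^{1,\alpha}$ estimate of \cite{Lie} and Schauder theory then close the argument; see \cite[Section 17.9]{GT}.

We bound the gradient by Korevaar's method \cite{Kor}, with constants that may depend on all the data. Let $u=v$ for the graph profile and $u=v/4$ for the threshold profile. Put $\omega=(1+|\nabla u|^2)^{-1/2}$. Where $s>2$, the graph of $u$ in $X\times\R$ has unit normal $\mathbf n=(V,-\omega)$. Its mean curvature $h+V(t)$ is a smooth function of $(x,u,\mathbf n)$, whose derivative in $u$ is at least some $c_0>0$.

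Choose $\rho\in C^\infty(X)$ with $|\nabla\rho|\leq1$ and $\nabla\rho=\nu$ on $Y$, and extend $q$ to $X\times\R$ with $|q|<1$. The function
\[
\varphi=e^{-C_0\rho}\big(1-q\langle\nabla\rho,\mathbf n\rangle\big)
\]
lies between positive constants. Consider a point where $\varphi/\omega$ attains its maximum $m$. We may assume that $s>2$ there.

On $Y$, the vector $\xi=\nu-qV$ satisfies $\xi(\rho)=1-q^2$ and $\xi(u)=q\omega$. Differentiating the boundary condition along $V^T$ and using $q_z\leq0$ gives
\[
\omega\,\nabla^2u(V^T,\xi)=V^T(q)-\sff_Y(V^T,V^T)\leq C .
\]
It follows that $\xi\big(\omega^{-1}-q\langle\nabla\rho,\nabla u\rangle\big)\leq C/\omega$. For large $C_0$ we get $\xi(\varphi/\omega)<0$. Since $\xi$ points outward, the maximum is interior.

Now work on the graph, with second fundamental form $\sff$. For a fixed ambient vector field $Z$, the Codazzi equation gives
\[
(\Delta+|\sff|^2)\langle Z,\mathbf n\rangle=\langle Z,\nabla\tr\sff\rangle+O(1+|\sff|).
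\]
For the parallel field $Z=-\p_z$, the error term is $-\mathrm{Ric}(\mathbf n,\mathbf n)\omega$. By the chain rule, we obtain $|\nabla\varphi|\leq C(1+|\sff|)$ and
\[
(\Delta+|\sff|^2)\omega\leq-c_0+C(\omega+|\nabla\omega|),\qquad
(\Delta+|\sff|^2)\varphi\geq e^{-C_0\rho}|\sff|^2-C(1+|\sff|).
\]
At our point, $m\omega-\varphi$ attains its minimum value $0$. Hence
\[
c_0m\leq C(\varphi+|\nabla\varphi|)-(\Delta+|\sff|^2)\varphi\leq C.\qedhere
\]
\end{proof}

\begin{remark}\label{cutoff}
If $Y=\emptyset$, the last step also works with $\varphi=u+T$. It bounds $(u+T)_+|\nabla u|$ in terms of an upper bound for $u$ and the data at heights between $-T$ and that bound.
\end{remark}

Mean convexity lets us prescribe the contact angle by an unbounded function of the height.

\begin{lemma}\label{capillary}
Let $h$ be as in Lemma \ref{exist}. Let $f,\lambda\in C^\infty(Y)$ satisfy $\lambda>0$ and $|h(x,f,1)|<\cH$ on $Y$. Then, for the graph profile, there is a smooth $v$ with
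\[
\dive_\mu V=h(x,v,b)\ \text{ in }X,\qquad \alpha=\lambda(f-v)\ \text{ on }Y .
\]
If $z_\pm$ are chosen so that $z_-\leq f\leq z_+$, then $z_-\leq v\leq z_+$.
\end{lemma}

\begin{proof}
Let $r=\dist(\cdot,Y)$, and extend $f,\lambda$ to a collar, constant along normals. For $\alpha_0\in[0,\pi/2]$ put $v^\pm=f\pm(\alpha_0/\lambda+Lr)$. As $L\to\infty$, the associated fields $V^\pm$ converge in $C^1$ to $\pm\nabla r$, and $\dive_\mu\nabla r=-\cH$ on $Y$. So we can fix a thin collar and a large $L$ such that, for all $\alpha_0$,
\[
\pm\big(\dive_\mu V^\pm-h(x,f,|V^\pm|)\big)<0
\]
on the collar, and $\pm(v^\pm-z_\pm)>0$ on its inner edge. Now fix $\alpha_0<\pi/2$ larger than the absolute values of the angles $\alpha$ of all these barriers.

Let $\Theta:\R\to(-\frac\pi2,\frac\pi2)$ be smooth, nondecreasing, and the identity on $[-\alpha_0,\alpha_0]$. Apply Lemma \ref{exist} with $q=\sin\Theta(\lambda(f-z))$. By comparison, a positive maximum of $v-v^+$ on the collar would lie on $Y$. There the tangential gradients agree and $\p_\nu v\geq\p_\nu v^+$, so $\alpha>-\alpha_0$. But $\lambda(f-v)<-\alpha_0$ forces $\alpha\leq-\alpha_0$. Thus $v\leq v^+$, and similarly $v\geq v^-$. So $|\lambda(f-v)|\leq\alpha_0$ on $Y$, and $\Theta$ can be dropped.
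\end{proof}

We now extend a vector-valued map from $Y$ to $X$, at a cost that does not depend on the number of coordinates.

\begin{lemma}\label{extend}
Let $K,L>0$, and let $\phi:Y\to\R^N$ be smooth with $|\phi|=1$ and $|d\phi|\leq L$. Put $\theta=\sqrt{n+1}/K$ and suppose that $\min\cH>300\,\theta L^2$. Then there are $\hat g\geq g$ and a smooth $\Phi:X\to\R^N$ such that
\[
\hat S\geq S,\qquad \hat\cH\geq\min\cH-300\,\theta L^2,\qquad |\Phi|\leq2,\qquad|d\Phi|_{\hat g}\leq K,
\]
and $|\Phi-\phi|\leq\frac1{10}$ on $Y$.
\end{lemma}

\begin{proof}
Let $f=\theta\phi$, $g_0=g$, $\lambda_1=100/\theta$ and $\eps=100\,\theta L^2/N$. For $j=1,\dots,N$, apply Lemma \ref{capillary} in the metric $g_{j-1}$ with data $f_j,\lambda_j$. We take $h$ to be a positive multiple of $z$, so small that $|h|\leq\eps$ on the solution $v_j$. Set
\[
g_j=g_{j-1}+dv_j^2,\qquad\alpha_j=\lambda_j(f_j-v_j),\qquad\lambda_{j+1}=\lambda_je^{\alpha_j^2/100}.
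\]
Thus the boundary condition stiffens wherever errors have already been made. By \eqref{scal}, $S$ does not decrease. Let $|\cdot|_j$ be the norm of $g_j|_Y$, and put $G_j=\sum_{i\leq j}|d\alpha_i|_i^2/\lambda_i$. We claim that
\begin{equation}\label{invariant}
\cH_j\geq\min\cH-200\,\theta L^2-j\eps+\tfrac14G_j+2\lambda_{j+1}\textstyle\sum_{i>j}|df_i|_0^2 .
\end{equation}
In particular $\cH_j>0$, so the construction can continue. For $j=0$ the claim is clear.

At step $j$ we compute on $Y$. We have $d\alpha_j=\lambda_j(\xi-dv_j)$, where $\xi=df_j+\alpha_j\lambda_j^{-1}d\log\lambda_j$. The vector $\bar V=V^T/\cos\alpha_j$ equals $\nabla^Yv_j/(1+|dv_j|_{j-1}^2)^{1/2}$. So $|\bar V|_{j-1}=|dv_j|_j$ and $dv_j(\bar V)\geq|dv_j|_j^2$. Hence
\[
-\bar V(\alpha_j)\geq\frac{\lambda_j}2\big(|dv_j|_j^2-|\xi|_{j-1}^2\big)\geq\frac{|d\alpha_j|_j^2}{4\lambda_j}-\lambda_j|\xi|_{j-1}^2 .
\]
Since $d\log\lambda_j=\frac1{50}\sum_{i<j}\alpha_i\,d\alpha_i$ and $\sum_{i<j}\lambda_i\alpha_i^2\leq100\lambda_j$, Cauchy--Schwarz gives $|d\log\lambda_j|_{j-1}^2\leq\lambda_jG_j/25$. By \eqref{mean},
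\[
\cH_j\cos\alpha_j\geq\cH_{j-1}-\eps+\tfrac14(G_j-G_{j-1})-\tfrac2{25}\alpha_j^2G_j-2\lambda_j|df_j|_0^2 .
\]
Insert \eqref{invariant} for $j-1$ and divide by $\cos\alpha_j$. For $|\alpha|<\pi/2$ we have $\cos\alpha\leq1-\frac8{25}\alpha^2\leq e^{-\alpha^2/100}$, so \eqref{invariant} follows for $j$.

Take $\hat g=g_N$ and $\Phi=(v_1,\dots,v_N)/\theta$. Since $\hat g\geq\sum dv_j^2$, we have $|d\Phi|_{\hat g}\leq K$. On $Y$,
\[
\theta^2|\Phi-\phi|^2=\sum_j\alpha_j^2\lambda_j^{-2}\leq100\sum_j(\lambda_j^{-2}-\lambda_{j+1}^{-2})\leq\theta^2/100 .
\]
Finally, compose $\Phi$ with a smooth $1$-Lipschitz map into the ball of radius $2$ that fixes the ball of radius $3/2$.
\end{proof}

\section{Averaging at unit scale}\label{sec:average}

In Euclidean space, a family of bumps of size $1/K$ can be dominated by functions that vary at unit scale, at the price of a polynomial factor in $K$. This uses volume doubling, which a scalar curvature bound does not provide. The next proposition says that after stretching, any failure of this property is repaid in scalar curvature. It needs no curvature hypothesis.

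Fix $\delta=1/(2n+2)$ and $\sigma=\delta/100$.

\begin{proposition}\label{average}
There is $K_*(n)$ such that the following holds for $K\geq K_*$ and $A=K^{12+9/\sigma}$. Let $\Phi:X\to\R^N$ be smooth with $|\Phi|\leq2$ and $|d\Phi|\leq K$. Then there are a metric $\hat g\geq g$ with $\hat\cH=\cH$ and smooth functions $u_1,\dots,u_N>0$ with $|d\log u_j|_{\hat g}\leq4$ such that
\[
\hat S\geq S-K^{-1}+K^4D^2,\qquad\text{where }\ D^2=\sum_j\dist\big(|\Phi_j|,[u_j,Au_j]\big)^2 .
\]
\end{proposition}

The proof needs two lemmas. Every stretch in this section has $q=0$, and so preserves $\cH$ by \eqref{mean}. The first lemma gains curvature wherever $t$ is far from a suitable Lipschitz function.

\begin{lemma}\label{reserve}
For $0<\lambda\leq1$ there are a stretch $\hat g$ and $w\in C^\infty(X)$ such that $|dw|_{\hat g}\leq\frac12$ and
\[
\hat S\geq S+\tfrac12\lambda^2\big(\delta e^{\delta|\hat t-w|}-1\big).
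\]
\end{lemma}

\begin{proof}
With the graph profile, solve $\dive_\mu V=h=\lambda\sinh y$, where $y=\delta(w-t)$ and $w=v/2$. Put $h_1=\lambda\delta\cosh y$. By \eqref{trace}, $V(h)=h_1(bs/2+h-\beta-\gamma)$. Completing squares in \eqref{scal} gives
\[
\hat S-S\geq h^2+2hh_1-(n+1)h_1^2+h_1bs\geq\tfrac12h^2-(n+3)h_1^2+h_1bs .
\]
We have $(n+3)\delta^2\leq\frac14$, $\delta\leq\frac14$ and $bs\geq c^{-1}-1$. Therefore
\[
\hat S-S\geq\lambda^2\big(\tfrac14\cosh^2y-\tfrac12+\delta(c^{-1}-1)\cosh y\big)\geq\lambda^2\big(\delta c^{-1}\cosh y-\tfrac12\big).
\]
Since $c^{-1}=e^{\hat t-t}\geq1$, we have $c^{-1}\cosh y\geq\frac12e^{\delta|\hat t-w|}$.
\end{proof}

The second lemma treats one coordinate.

\begin{lemma}\label{one}
There are $\tau_*,C>0$, depending only on $n$, with the following property. Let $f,w\in C^\infty(X)$ with $|dw|\leq\frac12$, and put $\tau=t-w$. Let $A\geq5$ and $B,\eps>0$. Then there are a stretch $\hat g$ and a smooth $u>0$ such that $|d\log u|_{\hat g}\leq4$ and
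\[
\hat S\geq S+\tfrac18\dist\big(|f|,[u,Au]\big)^2+G-E-\eps,
\]
where
\begin{gather*}
G=\begin{cases}\sigma e^{-\sigma\tau}(\hat t-t)&\text{if }\tau\geq\tau_*,\\-Cb^2e^{-2\sigma\tau}&\text{if }\tau<\tau_*,\end{cases}\\
E=\min\Big\{4|V(f)|,\ \frac{8|df|^2}{\sigma B^2}+\frac{4B^{1/\sigma}e^\tau}{A}|f||df|\Big\}.
\end{gather*}
\end{lemma}

\begin{proof}
We use the threshold profile with small $\eta$. Let $\Psi\geq0$ be smooth, zero near $0$, and equal to $x^{1+\sigma}$ for $x\geq1$. With $u=e^v$ and a small constant $u_0>0$, we solve $\dive_\mu V=h=h_0-m$, where
\[
h_0=u-u_0-\frac{f^2}{\sqrt{f^2+A^2u^2}},\qquad m=\eta^{1+\sigma}\Psi(b/\eta)\,(ue^\tau)^{-\sigma}.
\]
Both $h_0$ and $-m$ are nondecreasing in $v$, and $\p_vh_0\geq u$. So Lemma \ref{exist} gives a solution with $u_0/2\leq u\leq2+\max|f|$, for every $\eta$.

Considering the cases $|f|\leq u$ and $|f|\geq Au$, we see that $|h_0+u_0|\geq\frac12\dist(|f|,[u,Au])$. We fix $u_0$ so small that
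\[
\tfrac12h_0^2\geq\tfrac18\dist(|f|,[u,Au])^2-\eps/2 .
\]
It remains to show that $\hat S-S\geq\frac12h_0^2+G-E-\eps/2$.

\textit{Points with $b\leq\eta$.} Here $m=O(\eta)$, $G\leq O(\eta)$ and $V(h)\geq-O(\eta)(1+|\beta|)$, with constants independent of $\eta$. So \eqref{scal} gives $\hat S-S\geq h_0^2-O(\eta)$, which is enough for small $\eta$.

\textit{Points with $b>\eta$.} Here $s\geq1$ and $m=b\Gamma$, where $\Gamma=(be^{-\tau}/u)^\sigma$. By \eqref{trace},
\[
V(m)=m\big[(1+\sigma)\beta-\sigma V(\tau)-\sigma bs\big]=m\big[\beta+\sigma(h-\gamma+V(w)-bs)\big].
\]
Also $|V(w)|\leq bs/2$ and $2V(h_0)\geq2ubs-E_0$, where
\[
E_0=4|V(f)|\min\{1,|f|/(Au)\}.
\]
We insert this in \eqref{scal} and use $\beta^2-2m\beta\geq-m^2$ and $\gamma^2/n+2\sigma m\gamma\geq-\sigma m^2$. The last inequality holds because $n\sigma\leq1$. We obtain
\begin{equation}\label{key}
\hat S-S\geq h_0^2-2(1+\sigma)mh_0+\sigma m^2+(2u+\sigma m)bs-E_0 .
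\end{equation}

The cross term $2(1+\sigma)mh_0$ is at most $4mu$. If $\Gamma\leq\frac14$, it is at most $ubs$. If $m\geq8u/\sigma$, it is at most $\sigma m^2/2$. Otherwise $b/u<32/\sigma$, so
\[
\tfrac14<\Gamma<(32/\sigma)^\sigma e^{-\sigma\tau}.
\]
This forces $\tau<\tau_*$ for a suitable $\tau_*(n)>0$, and the cross term is then at most
\[
\tfrac12h_0^2+8m^2\leq\tfrac12h_0^2+Cb^2e^{-2\sigma\tau}.
\]
In all cases,
\[
\hat S-S\geq\tfrac12h_0^2+(u+\sigma m)bs-\big(E_0-\tfrac12\sigma m^2\big)-Cb^2e^{-2\sigma\tau}\mathbf 1_{\{\tau<\tau_*\}} .
\]

If $\tau\geq\tau_*$, then $u+\sigma m\geq\sigma e^{-\sigma\tau}b$, as one sees from the cases $u\geq b$ and $u<b$. So $(u+\sigma m)bs\geq G$ by \eqref{threshold}.

Finally we check that $E_0-\frac12\sigma m^2\leq E$. Clearly $E_0\leq4|V(f)|$. If $\Gamma\geq B$, then
\[
E_0\leq4m|df|/B\leq\tfrac12\sigma m^2+8|df|^2/(\sigma B^2).
\]
If $\Gamma<B$, then $b/u\leq B^{1/\sigma}e^\tau$, so $E_0\leq4B^{1/\sigma}e^\tau|f||df|/A$.
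\end{proof}

\begin{proof}[Proof of Proposition \ref{average}]
\textit{Step 1.} We first make one pass through the coordinates. Let $T=\sigma^{-1}\log K$. Apply Lemma \ref{reserve} with $\lambda=K^{-10}$ and replace $w$ by $w-T$. If $\tau_0$ denotes $t-w$ after this stretch, then $S$ has changed by at least
\begin{equation}\label{gain}
\tfrac12K^{-20}\big(\delta e^{100\sigma|\tau_0-T|}-1\big).
\end{equation}
Keeping $w$ fixed, apply Lemma \ref{one} to $f_j=K^{-4}\Phi_j$ for $j=1,\dots,N$ in turn, with $B=K^7$ and $\eps=K^{-20}/N$. Let $u_j$ be $K^4$ times the resulting function. We claim that for large $K$, this pass changes $S$ by at least
\begin{equation}\label{pass}
\tfrac18K^{-8}\sum_j\dist\big(|\Phi_j|,[u_j,Au_j]\big)^2-K^{-18}.
\end{equation}

Fix a point, and let $\tau_0\leq\tau_1\leq\dots\leq\tau_N$ be the successive values of $t-w$ there. By \eqref{budget} and Cauchy--Schwarz,
\begin{equation}\label{crude}
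\textstyle\sum_jE_j\leq4\sqrt{n+1}\,K^{-3}.
\end{equation}
There are three cases.

Suppose that $|\tau_0-T|\geq T/2$. Since $\tau_j-\tau_{j-1}\geq b_j^2/2$, we have
\[
\sum_jb_j^2e^{-2\sigma\tau_{j-1}}\leq\frac2\sigma\sum_j\big(e^{-2\sigma\tau_{j-1}}-e^{-2\sigma\tau_j}\big)\leq\frac2\sigma e^{2\sigma|\tau_0-T|}.
\]
The positive term in \eqref{gain} is at least $\frac12\delta K^{29}e^{2\sigma|\tau_0-T|}$. It absorbs both \eqref{crude} and the negative $G_j$.

Suppose that $|\tau_0-T|<T/2$ and $\tau_N>2T$. For large $K$ all $\tau_j$ exceed $\tau_*$. So
\[
\textstyle\sum_jG_j\geq e^{-\sigma\tau_0}-e^{-\sigma\tau_N}\geq K^{-3/2}-K^{-2},
\]
which absorbs \eqref{crude}.

In the remaining case all $\tau_j$ lie in $[T/2,2T]$. Then $G_j\geq0$ and $B^{1/\sigma}e^{\tau_j}/A\leq K^{-12}$. The second bound for $E$ gives
\[
\textstyle\sum_jE_j\leq8\sigma^{-1}K^{-20}+8K^{-19}.
\]
This proves \eqref{pass}.

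\textit{Step 2.} Gradient bounds persist when the metric increases. So we can perform the pass $\lceil8K^{12}\rceil$ times, with the same $\Phi$ and a new $w$ each time. Let $u_j$ now be the arithmetic mean of the functions obtained for the $j$-th coordinate. It still satisfies $|d\log u_j|\leq4$. The function $u\mapsto\dist(x,[u,Au])^2=\max\{0,u-x,x-Au\}^2$ is convex. Summing \eqref{pass} and applying Jensen's inequality finishes the proof.
\end{proof}

\section{Urysohn width}\label{sec:width}

Integration by parts shows that $S\geq\lambda$ implies the hypothesis of Theorem \ref{closed}. We first derive a form of that theorem which is local and allows the scale to vary. We write $B_\rho(Q)$ for the $\rho$-neighborhood of a set $Q$.

\begin{lemma}\label{flatten}
Let $(M^{n+1},g,\mu)$ be closed, let $L,\eps>0$, and let $\psi$ be smooth with $|d\psi|\leq L$. Let $\vartheta(z)$ be either $\eps z$ or $3+e^{\eps z}$. There are an open set $\Omega$ and $u\in C^\infty(\Omega)$ such that $\hat g=g+du^2$ is complete, $|\vartheta(u)-\psi|\leq2$, and
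\[
\hat S\geq S+\frac{(\Delta_{\hat g}u)^2}{n+1}-4L^2\,\mathbf 1_{\{d\psi\neq0\}} .
\]
In the first case $\Omega=M$. In the second, $\Omega\supset\{\psi\geq6\}$.
\end{lemma}

\begin{proof}
Fix $\rho\leq1/(4L)$ below the injectivity radius. The hemispheres $\varsigma_x=-(\rho^2-d(x,\cdot)^2)^{1/2}$ have $V=\nabla d(x,\cdot)^2/(2\rho)$, so $|\dive_\mu V|\leq C_1$ for a constant $C_1$. By modifying $\tan$ near $\pm\pi/2$, choose a smooth odd $P:\R\to\R$ with $0<P'\leq1+P^2$ and $2LP(\pi/2)>C_1$.

Suppose first that $\vartheta$ is any increasing diffeomorphism of $\R$. With the graph profile, solve $\dive_\mu V=h=2LP(\vartheta(u)-\psi)$. Then $h^2+2V(h)$ is nonnegative where $d\psi=0$, and is at least $4L^2(P^2-P')\geq-4L^2$ everywhere. Since $\Delta_{\hat g}u=c(\beta+\gamma)$, the curvature estimate follows from \eqref{scal}.

For $x\in M$, the function $u-\varsigma_x$ attains its maximum at an interior point $y$ of $B_\rho(x)$. There $u(y)\geq u(x)$ and $h(y)\leq C_1$. Hence $\vartheta(u(x))\leq\psi(y)+\pi/2\leq\psi(x)+2$. The lower bound is symmetric. This settles the first case.

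For the second, let $u_i$ be the solution for $\vartheta_i(z)=3+e^{\eps z}+z/i$. The $u_i$ are uniformly bounded above, and $u_i\geq0$ on $\{\psi\geq6\}$. By Remark \ref{cutoff}, the functions $(u_i+T)_+^2$ are uniformly Lipschitz for each $T$. So a subsequence converges to a continuous $u:M\to[-\infty,\infty)$. By elliptic estimates, the convergence is locally smooth on $\Omega=\{u>-\infty\}$, and the inequalities pass to the limit. The metric $g+du^2$ is complete because $u$ is proper on $\Omega$.
\end{proof}

\begin{proposition}\label{scales}
There is $\Lambda=\Lambda(n)$ with the following property. Let $(X^{n+1},g,\mu)$ be compact with $\cH>0$. Let $E_0\subset X$ be compact, let $E_1,\dots,E_m\subset E_0$, and let $\rho_0,\dots,\rho_m>0$ satisfy $\rho_{i+1}\leq\rho_i/2$. Suppose that $S\geq\Lambda\rho_i^{-2}$ on $B_{\rho_i}(E_i)$ for each $i$. Then there is a continuous map $F$ from $E_0$ to a complex of dimension at most $n-1$ such that
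\[
F(p)=F(q),\ p\in E_i\quad\Longrightarrow\quad d_g(p,q)\leq\rho_i .
\]
\end{proposition}

\begin{proof}
Scale so that $\rho_0=1$. We first smooth the double $M$ of $X$, in the manner of \cite{GL}. Near $Y$ write $g=dr^2+g_r$ and $t=t_r$, where $r=\dist(\cdot,Y)$. On $M$ we let $r$ take both signs and use $dr^2+g_{\varsigma(r)}$ and $t_{\varsigma(r)}$, where $\varsigma(r)=\eps\log(2\cosh(r/\eps))$. Note that $\varsigma''=(1-\varsigma'^2)/\eps$. By \eqref{foliation} with $\theta=\dive_\mu\p_r$, the new value of $S$ is
\[
S+(1-\varsigma'^2)\big(2\theta'+\theta^2+|J|^2-2\theta/\eps\big),
\]
evaluated at distance $\varsigma(r)$ from $Y$. Since $\theta=-\cH<0$ on $Y$, the second term is nonnegative on a fixed thin collar when $\eps$ is small. Away from $r=0$ we have $\varsigma\to|r|$ smoothly, so we can interpolate back to $|r|$. We obtain smooth data on $M$ such that the metric is arbitrarily $C^0$-close to the doubled metric and $S$ has dropped by at most $1$. Below, neighborhoods refer to the doubled metric, and $C$ denotes numerical constants.

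Choose smooth $\psi_i:M\to[0,10]$, supported in $B_{\rho_i}(E_i)$ and equal to $10$ on $B_{\rho_i/2}(E_i)$, with $|d\psi_i|\leq30/\rho_i$. Apply the first case of Lemma \ref{flatten} to $\psi_1,\dots,\psi_m$ in turn. This gives functions $v_i$ with $|v_i-\psi_i|\leq2$ and with gradients as small as we like. Let $\chi:\R\to[0,1]$ be smooth, $0$ on $(-\infty,2]$ and $1$ on $[8,\infty)$, and put
\[
k^2=1+\textstyle\sum_{i\geq1}\rho_i^{-2}\chi(v_i).
\]
We may assume that $|d\log k|\leq1$. We have $k\geq1/\rho_i$ on $B_{\rho_i/2}(E_i)$, and $k=1$ outside $B_1(E_0)$. Summing geometric series shows that now $S\geq\frac12(\Lambda-C)k^2$ on $B_1(E_0)$.

Apply the second case of Lemma \ref{flatten} to $\psi=\psi_0+\log k$, and put $v=\vartheta(u)$. Then $B_{1/2}(E_0)\subset\Omega\subset B_1(E_0)$. Moreover $e^v\leq e^{12}k$ on $\Omega$, and $e^v\geq k$ on $B_{1/2}(E_0)$. Consider the complete metric $\tilde g=e^{2v}\hat g$, with the measure given by $\tilde t=\hat t+(n-1)v$. The conformal change formula reads
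\[
e^{2v}\tilde S=\hat S-2\Delta_{\hat g}v-(n-1)|dv|^2_{\hat g}.
\]
As $v$ is bounded independently of $\eps$, both $\vartheta'(u)$ and $\vartheta''(u)$ are $O(\eps)$. So for small $\eps$ the last two terms are at least $-1-(\Delta_{\hat g}u)^2/(n+1)$. Hence $\tilde S\geq e^{-25}(\Lambda-C)$.

Apply Theorem \ref{closed} to the finitely many components of $\Omega$ that meet $E_0$, with disjoint targets. For large $\Lambda$, the fibers have $\tilde g$-diameter less than $\frac14$. Since $\tilde g\geq\frac12\rho_i^{-2}g$ on $B_{\rho_i/2}(E_i)$, the fiber through $p\in E_i$ lies in $B_{\rho_i/2}(p)$. Folding $M$ onto $X$ does not increase length, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{fillin} and \ref{local}]
Theorem \ref{fillin} is the case $Q=Y$ of Theorem \ref{local}. By scaling, it is enough to find $a=a(n)$ such that $U_{n-1}(Q,d_Y)\leq4$ whenever $\overline{B_5(Q)}$ is compact and \eqref{hyp} holds on it. We can then take $C_n=5a$.

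\textit{Step 1. Reduction to a compact manifold.} Replace $X$ by a compact smooth domain containing a neighborhood of $\overline{B_5(Q)}$, and call its boundary $Y$. This does not change which pairs of points of $Q$ have boundary distance at most $4$. Choose $t$ to vanish on $B_5(Q)$, with $\p_\nu t\leq0$ so negative elsewhere that
\[
\cH\geq(n^2\kappa^2+\tfrac34a^2)^{1/2}\quad\text{on all of }Y.
\]
Let $d_0$ be the intrinsic distance of $Y$ in the present metric. The metrics in Steps 2 and 3 will all be at least as large as this one.

\textit{Step 2. Positive curvature near $Q$.} This step is the Jang equation argument of \cite{SY,Yau}. Put $k=(n^2\kappa^2+a^2/4)^{1/2}+\eps v$, with $\eps>0$ small. By Lemma \ref{capillary}, solve
\[
\dive_\mu V=h=k+\kappa c^2,\qquad\alpha=-v .
\]
Then $|v|<\pi/2$ on $Y$, so $|v|<3$ on the unit $\hat g$-neighborhood of $Y$. In particular $k\geq n\kappa$ there.

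Let $Z=\kappa c^2V$. Then $|Z|_{\hat g}^2=\kappa^2b^2c^2$ and $V(h)-\dive_\mu Z\geq-\kappa c^2h$. On $B_5(Q)$ we have $\beta+\gamma=h$, so $\beta^2/c^2+\gamma^2/n\geq h^2/(n+c^2)$. On the unit $\hat g$-neighborhood of $Q$, \eqref{scal} therefore gives
\[
\hat S-2\dive_\mu Z-|Z|_{\hat g}^2\geq R+k^2-\kappa^2c^2+\frac{h^2}{n+c^2}\geq R+k^2+n\kappa^2\geq\frac{a^2}8 .
\]
On $Y$ we have $\hat g(Z,\hat\nu)=\kappa c^2\tan\alpha$ and $V^T(\alpha)\leq0$. So \eqref{mean} gives
\[
\hat\cH+\hat g(Z,\hat\nu)\geq\frac{\cH-k\sin\alpha}{\cos\alpha}\geq\sqrt{\cH^2-k^2}\geq\frac a2 .
\]
On each component of $X$, let $\varphi>0$ be the first eigenfunction of the nonnegative form $\int|2\hat\nabla\varphi-\varphi Z|_{\hat g}^2\,d\mu$. It satisfies
\[
-4\dive_\mu\hat\nabla\varphi+(2\dive_\mu Z+|Z|_{\hat g}^2)\varphi\geq0,\qquad2\p_{\hat\nu}\varphi=\hat g(Z,\hat\nu)\varphi .
\]
Replacing $\mu$ by $\varphi^2\mu$ adds $-4\varphi^{-1}\dive_\mu\hat\nabla\varphi$ to $\hat S$, and $2\p_{\hat\nu}\log\varphi$ to $\hat\cH$. We have thus arranged that
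\begin{equation}\label{start}
S\geq a^2/8\ \text{ on }B_1(Q),\qquad\cH\geq a/2\ \text{ on }Y .
\end{equation}

\textit{Step 3. The iteration.} Choose $y_1,\dots,y_N\in Y$ whose open unit $d_0$-balls cover $Y$. By a \emph{partition} we mean a smooth map $\phi:Y\to[0,1]^N$ with $|\phi|=1$. We call it \emph{$r$-localized at $p$} if
\[
\textstyle\sum_{j:\ d_0(p,y_j)>r}\phi_j(p)^2\leq\frac1{100}.
\]
Put $L_i=2^i$, $K_i=L_i^4$, $A_i=K_i^{12+9/\sigma}$ and $\rho_i=1/(100K_i)$. Fix $i_0=i_0(n)$ so large that
\[
\sum_{i\geq i_0}\big(L_i^{-1/2}+300\sqrt{n+1}\,L_i^{-2}+K_i^{-1}\big)\leq1
\]
and, for all $i\geq i_0$,
\begin{equation}\label{large}
K_i\geq K_*,\qquad K_i^4/400\geq\Lambda\rho_i^{-2},\qquad4+2L_i^{1/2}\log(40A_i)\leq L_{i-1}.
\end{equation}
Then fix $a=a(n)\geq4$ with $a^2/8-1\geq\Lambda\rho_{i_0}^{-2}$.

By downward induction on $i$, we construct sets $Q_i\subset Q$, radii $r_i\leq2$ and partitions $\phi^i$ such that $|d\phi^i|\leq L_i$ in the current metric and $\phi^i$ is $r_i$-localized at each point of $Q_i$. We start with any partition subordinate to the unit balls, a large enough index $i_1>i_0$, and $Q_{i_1}=Q$, $r_{i_1}=1$.

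Given $\phi^i$, apply Lemma \ref{extend} with $K=K_i$ to get $\Phi^i$. For the resulting metric, and hence for every larger one,
\begin{equation}\label{noshort}
p,q\in Q_i,\quad d_g(p,q)\leq\rho_i\quad\Longrightarrow\quad d_0(p,q)\leq4 .
\end{equation}
Indeed, $|\phi^i(p)-\phi^i(q)|\leq0.21$ for such a pair. If $d_0(p,q)>2r_i$, the coordinates $j$ with $d_0(p,y_j)\leq r_i$ would have total norm at least $0.99$ at $p$ and at most $0.1$ at $q$, which is impossible.

If $i=i_0$ we stop. Otherwise apply Proposition \ref{average} to $\Phi^i$, obtaining $u=(u_j)$ and $D$, and set
\[
Q_{i-1}=\{p\in Q_i:\ D(p)\leq\tfrac1{10}\},\qquad r_{i-1}=r_i+L_i^{-1/2}.
\]
Choose smooth $\chi_j:Y\to[0,1]$ with $|d\chi_j|\leq2L_i^{1/2}$, equal to $0$ where $d_0(\cdot,y_j)\leq r_i$ and to $1$ where $d_0(\cdot,y_j)>r_{i-1}$. Define
\[
\phi^{i-1}=\tilde u/|\tilde u|,\qquad\tilde u_j=(40A_i)^{-\chi_j}u_j .
\]
By \eqref{large}, $|d\phi^{i-1}|\leq\max_j|d\log\tilde u_j|\leq L_{i-1}$. Here it is essential that $A_i$ enters only through its logarithm.

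Let $p\in Q_{i-1}$. There is a vector $\xi$ with $u_j(p)\leq\xi_j\leq A_iu_j(p)$ and $|\xi-\phi^i(p)|\leq\frac15$. So $|u(p)|\leq2$, and the coordinates of $u(p)$ with $d_0(p,y_j)\leq r_i$ have total norm at least $1/(2A_i)$. Hence $|\tilde u(p)|\geq1/(2A_i)$. The coordinates of $\tilde u(p)$ with $d_0(p,y_j)>r_{i-1}$ have total norm at most $1/(20A_i)$. Thus $\phi^{i-1}$ is $r_{i-1}$-localized at $p$. Over the whole construction $\min\cH$ drops by at most $1$, so Lemma \ref{extend} always applies. This completes the induction.

\textit{Step 4. Conclusion.} In the $i$-th stage, let $p\in Q_i\setminus Q_{i-1}$ and $d_g(p,x)\leq\rho_i$. Let $\xi$ be the point of $\prod_j[u_j(x),A_iu_j(x)]$ nearest to $(|\Phi^i_j(x)|)_j$. Multiplying each $\xi_j$ by $u_j(p)/u_j(x)$ gives a point of the corresponding box at $p$. Therefore
\[
\tfrac1{10}<D(p)\leq D(x)+K_i\rho_i+(e^{4\rho_i}-1)(2+D(x)),
\]
which forces $D(x)\geq\frac1{20}$.

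The total loss in $S$ during Step 3 is at most $1$, and neighborhoods shrink as the metric grows. By \eqref{start} and \eqref{large}, the final metric has $\cH>0$ and
\[
S\geq\Lambda\rho_{i_0}^{-2}\ \text{ on }B_{\rho_{i_0}}(Q),\qquad S\geq\Lambda\rho_i^{-2}\ \text{ on }B_{\rho_i}(Q_i\setminus Q_{i-1})\quad(i_0<i\leq i_1).
\]
Let $F$ be the map on $Q$ that Proposition \ref{scales} gives for these sets and radii. Suppose that $F(p)=F(q)$, and let $i$ be the least index with $p,q\in Q_i$. Either $i=i_0$, or one of the two points lies in $Q_i\setminus Q_{i-1}$. In both cases $d_g(p,q)\leq\rho_i$, so $d_0(p,q)\leq4$ by \eqref{noshort}.
\end{proof}

\begin{remark}\label{sharp}
The product of the unit disk with a large flat torus $T^{n-1}$ has $R=0$ and $H=1$, and its boundary has arbitrarily large $U_{n-2}$. In the space form of curvature $-\kappa^2$, a geodesic sphere with $H^2=n^2\kappa^2+a^2$ is intrinsically round of radius $n/a$. So only the value of $C_n$ in Theorem \ref{fillin} can be improved. We have made no attempt to optimize it.
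\end{remark}

\section{Bandwidth estimate}

\begin{proof}[Proof of Theorem \ref{band}]
Suppose that the distance between the two ends exceeds $4\ell$ for some $\ell>C_n$. Let $X$ be the universal cover of $\Sigma\times(-1,1)$, and let $r:X\to\R$ be the lift of the distance to $\Sigma\times\{-1\}$. By the injectivity assumption, $\p X$ has a component $W\times(-1,1)$, where $W$ is the universal cover of $\p_0\Sigma$. With a lifted metric, $W$ is uniformly contractible. Let $\pi$ be the projection of this component to $W$.

Fix $o\in W$ and a compact domain $W_0\subset W$ containing a very large ball about $o$. Put
\[
Q=\pi^{-1}(W_0)\cap\{\ell\leq r\leq3\ell\}.
\]
The map $(\pi,r):Q\to W\times\R$ has mod $2$ degree one over $(o,2\ell)$. The closed $C_n$-neighborhood of $Q$ in $X$ is compact, so Theorem \ref{local} applies. Hence $Q$ has a finite open cover of multiplicity at most $n$ by sets of $d_{\p X}$-diameter less than $\ell$. Let $F:Q\to\mathcal N$ be a map to its nerve given by a partition of unity.

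Pick a point in each member of the cover, and define $G=(G_1,G_2)$ on the vertices of $\mathcal N$ by evaluating $(\pi,r)$ at these points. Extend $G_2$ affinely, so that $|G_2\circ F-r|<\ell$. Since $\pi$ is Lipschitz and $W$ is uniformly contractible, $G_1$ extends piecewise smoothly so that $G_1\circ F$ is homotopic to $\pi$, with tracks of diameter bounded independently of $W_0$.

If $W_0$ is large, the resulting homotopy from $(\pi,r)$ to $G\circ F$ keeps the frontier of $Q$ away from $(o,2\ell)$. So $G\circ F$ has nonzero degree over this point, and its image contains an open subset of the $n$-manifold $W\times\R$. This is impossible, because $\dim\mathcal N\leq n-1$.
\end{proof}

\begin{example}
The injectivity assumption cannot be dropped. For $\Sigma=\mathbb D^2\times T^{n-2}$, the boundary is aspherical, and the flat bands $\Sigma\times[-L,L]$ have $H=1$ for every $L$.
\end{example}

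\begin{remark}
The same proof works under \eqref{hyp}, and bounds the width of the band by $4C_n/a$.
\end{remark}

\begin{thebibliography}{SWW22}

\bibitem[B\"ar26]{Bar} C. B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.

\bibitem[CHZ24]{CHZ} S. Cecchini, S. Hirsch and R. Zeidler, \emph{Rigidity of spin fill-ins with non-negative scalar curvature}, preprint, 2024.

\bibitem[FHH26]{FHH} G. Frenck, B. Hanke and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.

\bibitem[GL80]{GL} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980).

\bibitem[Gro83]{Gro83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983).

\bibitem[Gro18]{Gro18} M. Gromov, \emph{Scalar curvature of manifolds with boundaries: natural questions and artificial constructions}, arXiv:1811.04311.

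\bibitem[Gro19]{Gro19} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem[GT01]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[Kor88]{Kor} N. J. Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations 13 (1988).

\bibitem[Lie88]{Lie} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).

\bibitem[Mia21]{Mia} P. Miao, \emph{Nonexistence of NNSC fill-ins with large mean curvature}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Ope26a]{OA1} OpenAI, \emph{Positive scalar curvature and uniform codimension-two width}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Ope26b]{OA2} OpenAI, \emph{Spectral scalar curvature and uniform Urysohn width}, preprint, October 2026, \url{https://github.com/openai/math}.

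\bibitem[Ope26c]{OA3} OpenAI, \emph{Spectral scalar curvature and Urysohn width in dimension three}, preprint, October 2026, \url{https://github.com/openai/math}.

\bibitem[ST02]{ST} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002).

\bibitem[SWW22]{SWW} Y. Shi, W. Wang and G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. 784 (2022).

\bibitem[SY81]{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981).

\bibitem[Wu24]{Wu} Y. Wu, \emph{Capillary surfaces in manifolds with nonnegative scalar curvature and strictly mean convex boundary}, arXiv:2405.03993.

\bibitem[Yau01]{Yau} S.-T. Yau, \emph{Geometry of three manifolds and existence of black hole due to boundary effect}, Adv. Theor. Math. Phys. 5 (2001).

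\end{thebibliography}

\end{document}
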